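# Toric contact manifolds: a proof by comparing exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druel proved that a smooth projective toric variety of dimension $2n+1$ with a contact structure is either $\mathbb P^{2n+1}$ or the projectivized tangent bundle of $(\mathbb P^1)^{n+1}$. We give a short proof that uses only toric coordinate charts and linear algebra. It applies to all smooth complete toric varieties, projective or not.

## 1. Introduction

We work over $\mathbb C$. A *contact structure* on a smooth variety $X$ of dimension $2n+1$ is given by a line bundle $L$ and a form $\theta\in H^0(X,\Omega^1_X\otimes L)$ such that $\theta\wedge(d\theta)^n$ vanishes nowhere. This expression is computed in local trivializations of $L$. The condition does not depend on the trivialization, because
$$
(g\eta)\wedge\big(d(g\eta)\big)^n=g^{n+1}\,\eta\wedge(d\eta)^n \tag{1}
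$$
for any function $g$ and any $1$-form $\eta$. The classical examples include $\mathbb P^{2n+1}$ and, for a smooth variety $Y$, the variety $\mathbb P_Y(\mathcal T_Y)$ of nonzero cotangent vectors up to scale.

**Theorem.** *Let $X$ be a smooth complete toric variety of dimension $2n+1$, $n\ge1$, with a contact structure. Then $X$ is isomorphic to $\mathbb P^{2n+1}$ or to $\mathbb P_Y(\mathcal T_Y)$ with $Y=(\mathbb P^1)^{n+1}$.*

No compatibility between the contact structure and the torus action is assumed.

### Previous results

For projective $X$ this is the theorem of Druel [Dr]. His proof has three parts.

1. He shows that $X$ is a projective space or some $\mathbb P_Y(\mathcal T_Y)$. This uses Reid's toric Mori theory [R], Wiśniewski's theorems on the lengths and loci of extremal rays [W1, W2], and an isotropy bound on the fibres of a contraction.
2. He shows, by linearizing a torus action, that $\mathcal T_Y$ is a sum of line bundles.
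3. He deduces that $Y=(\mathbb P^1)^{n+1}$, using a theorem of Klyachko on equivariant bundles [K] and a computation of transition matrices.

Kebekus, Peternell, Sommese and Wiśniewski [KPSW] later proved, also by Mori theory, that a projective contact manifold with $K_X$ not nef is either Fano with $b_2=1$ or of the form $\mathbb P_Y(\mathcal T_Y)$. This can replace the first part, but $Y$ must still be determined. The recent classification of Fano contact manifolds, due to OpenAI and to Hu, Liu and Wan (see [HLW] and the account in [Fu]), also rests on the theory of rational curves. It does not contain the Theorem, whose second variety is not Fano.

I know of no earlier proof that avoids extremal contractions.

### What is new

The proof below replaces all three parts by one observation. Expand $\theta$ in characters of the torus and compare exponents in $\theta\wedge(d\theta)^n$. This forces the primitive generators of the rays of the fan to lie on $n+1$ affine lines. Smoothness and completeness then leave only two possible fans.

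The argument uses none of the results above. It needs no rational curves, intersection numbers, contractions or equivariant vector bundles.

It also removes the projectivity hypothesis, and this extension appears to be new. A nonprojective smooth complete toric variety is not Kähler, so it is covered neither by [KPSW] nor by Liu's work on Kähler contact manifolds [L].

The two techniques used are standard. For the decomposition of differential forms into characters, see Danilov [Da]. Comparing adjacent maximal cones is a routine toric device, which Druel also uses for the fan of $Y$.

## 2. Toric conventions

Put $r=2n+1$. Let $\mathbb T\subset X$ be the torus, $M$ its character lattice and $N$ the dual lattice. Write $\chi^m$ for the character given by $m\in M$. Let $\Sigma$ be the fan of $X$ in $N_{\mathbb R}$, and let $R\subset N$ be the set of primitive generators of its rays. Write $D_v$ for the invariant prime divisor attached to $v\in R$.

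We use the following textbook facts about smooth complete toric varieties [F, Chapters 1–3].

* **The fan.** The maximal cones cover $N_{\mathbb R}$. Each is generated by a basis of $N$ contained in $R$, and contains no other element of $R$. Each facet of a maximal cone is shared with exactly one other maximal cone, which lies on the opposite side of it.
* **The charts.** A maximal cone $\sigma$ with generators $v_1,\dots,v_r$ gives a chart $U_\sigma\cong\mathbb C^r$. Its coordinates $z_1,\dots,z_r$ are the characters of the dual basis. In this chart $\chi^m=\prod_i z_i^{\langle m,v_i\rangle}$ and $D_{v_i}=\{z_i=0\}$. The other $D_v$ do not meet $U_\sigma$.
* **Line bundles.** Every line bundle is isomorphic to $\mathcal O_X(\sum_{v\in R}\ell_vD_v)$ for some integers $\ell_v$.

We identify $M_{\mathbb C}$ with the space of invariant $1$-forms on $\mathbb T$ by $m\mapsto d\chi^m/\chi^m$. In a chart, $\alpha\in M_{\mathbb C}$ is the closed form $\sum_i\langle\alpha,v_i\rangle\,dz_i/z_i$.

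## 3. Proof of the Theorem

### Step 1. The contact form partitions the rays

Write $L=\mathcal O_X(\sum\ell_vD_v)$. Then $\theta$ is a rational $1$-form that is regular on $\mathbb T$, so it is a finite sum
$$
\theta=\sum_{m\in A}\chi^m\alpha_m,\qquad A\subset M,\quad 0\ne\alpha_m\in M_{\mathbb C}.
$$
For $m\in A$ and $v\in R$, put $p_m(v)=\langle m,v\rangle+\ell_v\in\mathbb Z$. In the standard trivialization of $L$ on $U_\sigma$, the contact form is
$$
\theta_\sigma=z_1^{\ell_{v_1}}\cdots z_r^{\ell_{v_r}}\,\theta
=\sum_{m\in A} z_1^{p_m(v_1)}\cdots z_r^{p_m(v_r)}\sum_{i=1}^r\langle\alpha_m,v_i\rangle\frac{dz_i}{z_i}.
$$
The coefficient of each $dz_i$ is a polynomial. Different $m$ contribute different monomials to it, so there is no cancellation. Since $\alpha_m\neq0$ and every $v\in R$ occurs in some chart, we obtain, for all $m\in A$ and $v\in R$,
$$
p_m(v)\ge0,\qquad\text{and}\qquad p_m(v)=0\ \Longrightarrow\ \langle\alpha_m,v\rangle=0. \tag{2}
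$$

A polynomial without zeros is constant, so $\theta_\sigma\wedge(d\theta_\sigma)^n=c\,dz_1\wedge\dots\wedge dz_r$ with $c\in\mathbb C^*$. By (1),
$$
\theta\wedge(d\theta)^n=c\,\prod_{i=1}^r z_i^{\,1-(n+1)\ell_{v_i}}\cdot\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}.
$$
Thus $\theta\wedge(d\theta)^n$ is a single character $\chi^\mu$ times a nonzero invariant form. This determines $\mu$ independently of the chart, so
$$
\langle\mu,v\rangle=1-(n+1)\ell_v\qquad\text{for all }v\in R.
$$

On the other hand, $d\theta=\sum_{m\in A}\chi^m\,m\wedge\alpha_m$. Hence every exponent occurring in $\theta\wedge(d\theta)^n$ is a sum of $n+1$ elements of $A$. Choose $m_0,\dots,m_n\in A$ with $\mu=m_0+\dots+m_n$. Then
$$
p_{m_0}(v)+\dots+p_{m_n}(v)=1\qquad\text{for all }v\in R.
$$
The summands are nonnegative integers, so one of them is $1$ and the others are $0$. This gives a partition
$$
R=S_0\sqcup\dots\sqcup S_n,\qquad S_j=\{v\in R:\ p_{m_j}(v)=1\}.
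$$

By (2), the nonzero linear form $\alpha_{m_j}$ vanishes on $R\setminus S_j$. These lattice vectors therefore do not span $N_{\mathbb Q}$, and we may choose a **primitive** $u_j\in M$ that vanishes on $R\setminus S_j$.

The contact structure will not be used again.

### Step 2. Each $S_j$ lies on a line

Call the integer $\langle u_j,v\rangle$ the *height* of $v\in S_j$. Since the cones cover $N_{\mathbb R}$, the form $u_j$ takes both signs on $R$. So each $S_j$ has an element of positive height and an element of negative height.

Denote the standard basis of $\mathbb Z^{2n+1}$ by $e_1,\dots,e_n,f_0,\dots,f_n$, and put $e_0=-(e_1+\dots+e_n)$. Define a linear map
$$
\Phi:N_{\mathbb R}\to\mathbb R^{2n+1},\qquad
\Phi(v)=\sum_{k=1}^n\langle m_k-m_0,v\rangle\,e_k+\sum_{k=0}^n\langle u_k,v\rangle\,f_k .
$$
For $v\in R$ we have $\langle m_k-m_0,v\rangle=p_{m_k}(v)-p_{m_0}(v)$. Therefore
$$
\Phi(v)=e_j+\langle u_j,v\rangle f_j\qquad\text{for }v\in S_j,\quad 0\le j\le n.
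$$
At least two heights occur in each $S_j$, so the image of $\Phi$ contains every $e_j$ and every $f_j$. Both spaces have dimension $2n+1$, so $\Phi$ is an isomorphism.

We use $\Phi$ to identify $N$ with a sublattice of finite index in $\mathbb Z^{2n+1}$. Then
$$
S_j\subset e_j+\mathbb Zf_j .
$$

### Step 3. There are only two configurations

Three points of an affine line are linearly dependent, so a maximal cone has at most two generators in each $S_j$. It has $2n+1$ generators in all. It therefore has exactly one generator in one of the sets $S_j$, which we call its *lone* generator, and exactly two in each of the others.

**(a) A lone generator has height $\pm1$.**

If $v\in S_j$ is the lone generator of a maximal cone, then $u_j$ vanishes on the other generators. The generators form a basis of $N$ and $u_j$ is primitive, so $\langle u_j,v\rangle=\pm1$.

**(b) If $v$ is the highest or the lowest element of $S_j$, then $v$ is the lone generator of some maximal cone.**

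Take a maximal cone containing $v$. If $v$ is not its lone generator, it has a second generator $w\in S_j$. Cross the facet opposite to $w$. In the adjacent maximal cone, $w$ is replaced by some $w'\in R$. The hyperplane spanned by the facet contains $v$ and strictly separates $w$ from $w'$. If $w'$ were in $S_j$, then $v$ would lie strictly between $w$ and $w'$ on the line $e_j+\mathbb Rf_j$, contrary to the choice of $v$. So $v$ is the lone generator of the adjacent cone.

By (a) and (b), the extreme heights in $S_j$ are $-1$ and $1$. Hence
$$
S_j=\{e_j-f_j,\ e_j+f_j\}\qquad\text{or}\qquad S_j=\{e_j-f_j,\ e_j,\ e_j+f_j\}.
$$
Put $\delta_j=2$ in the first case and $\delta_j=1$ in the second. If two generators of a maximal cone lie in $S_j$, then no element of $R$ lies strictly between them, so they differ by $\pm\delta_jf_j$.

**(c) All the $\delta_j$ are equal.**

Fix $j$. By (b), there is a maximal cone with lone generator $e_j+f_j$. We compute the determinant of its generators, up to sign, by column operations. For each $k\ne j$, replace the two generators in $S_k$ by $e_k$ and $\delta_kf_k$. Then use $e_j=-\sum_{k\ne j}e_k$ to replace $e_j+f_j$ by $f_j$. The vectors $e_k$ $(k\ne j)$ and $f_0,\dots,f_n$ form a basis of $\mathbb Z^{2n+1}$, while the original generators form a basis of $N$. So
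$$
[\mathbb Z^{2n+1}:N]=\prod_{k\ne j}\delta_k=\frac{\delta_0\cdots\delta_n}{\delta_j}.
$$
The left side does not depend on $j$, which proves (c).

### Step 4. The two fans

Since $\Sigma$ covers $N_{\mathbb R}$, it equals any fan in $N_{\mathbb R}$ that contains all its maximal cones.

**Case 1: all $\delta_j=2$.** Then $R$ consists of the $2n+2$ vectors $e_j\pm f_j$, whose sum is zero. Each maximal cone is generated by all but one of them, and its generators form a basis of $N$. So $\Sigma$ is the fan of $\mathbb P^{2n+1}$.

**Case 2: all $\delta_j=1$.** Then $N=\mathbb Z^{2n+1}$. By Step 3, each maximal cone is generated by
$$
e_k+\varepsilon_kf_k\quad(0\le k\le n)\qquad\text{and}\qquad e_k\quad(k\ne j), \tag{3}
$$
for some index $j$ and some signs $\varepsilon_k=\pm1$. We check that the cones (3) are the maximal cones of the fan of $\mathbb P_Y(\mathcal T_Y)$, where $Y=(\mathbb P^1)^{n+1}$.

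Let $t_0,\dots,t_n$ be affine coordinates on the factors of $Y$, and write a covector as $\sum_k q_k\,dt_k/t_k$. The functions $q_1/q_0,\dots,q_n/q_0,t_0,\dots,t_n$ identify an open subset of $\mathbb P_Y(\mathcal T_Y)$ with a torus. Take $e_1,\dots,e_n,f_0,\dots,f_n$ to be the basis dual to these characters.

For each choice of signs, the functions $s_k=t_k^{\varepsilon_k}$ are coordinates on a standard chart of $Y$. In this chart the covector is $\sum_k\varepsilon_k(q_k/s_k)\,ds_k$. The locus where its $j$-th coefficient is nonzero is a chart $\mathbb C^{2n+1}$ of $\mathbb P_Y(\mathcal T_Y)$, with coordinates
$$
s_k\quad(0\le k\le n)\qquad\text{and}\qquad\frac{q_k/s_k}{q_j/s_j}\quad(k\ne j).
$$
These characters form the basis dual to (3), and these charts cover $\mathbb P_Y(\mathcal T_Y)$. Hence $\Sigma$ is the fan of $\mathbb P_Y(\mathcal T_Y)$. $\blacksquare$

**Remark.** The partition of Step 1 is visible in the standard contact forms of the two varieties. In homogeneous coordinates these forms are
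$$
\sum_{j=0}^n(x_j\,dy_j-y_j\,dx_j)\qquad\text{and}\qquad\sum_{j=0}^n\xi_j\,(x_j\,dy_j-y_j\,dx_j).
$$
The set $S_j$ consists of the rays whose variables occur in the $j$-th summand.

## References

[Da] V. I. Danilov, *The geometry of toric varieties*, Russian Math. Surveys 33 (1978), no. 2, 97–154.

[Dr] S. Druel, *Structures de contact sur les variétés toriques*, Math. Ann. 313 (1999), 429–435; arXiv:math/9807030.

[F] W. Fulton, *Introduction to Toric Varieties*, Annals of Mathematics Studies 131, Princeton University Press, 1993.

[Fu] B. Fu, *The classification of Fano contact manifolds revisited*, arXiv:2611.01423.

[HLW] Z. Hu, K. Liu, X. Wan, *Transverse rational curves and the homogeneity of contact Fano manifolds*, arXiv:2610.38736.

[K] A. A. Klyachko, *Equivariant bundles on toral varieties*, Math. USSR Izv. 35 (1990), 337–375.

[KPSW] S. Kebekus, T. Peternell, A. J. Sommese, J. A. Wiśniewski, *Projective contact manifolds*, Invent. Math. 142 (2000), 1–15; arXiv:math/9810102.

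[L] J. Liu, *Compact Kähler contact manifolds*, arXiv:2604.26425.

[R] M. Reid, *Decomposition of toric morphisms*, in *Arithmetic and Geometry II*, Progress in Mathematics 36, Birkhäuser, 1983, 395–418.

[W1] J. A. Wiśniewski, *Length of extremal rays and generalized adjunction*, Math. Z. 200 (1989), 409–427.

[W2] J. A. Wiśniewski, *On contractions of extremal rays of Fano manifolds*, J. Reine Angew. Math. 417 (1991), 141–157.
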